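\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\Hoi}{\mathrm{Ho}_\infty}
\newcommand{\op}{\mathrm{op}}
\newcommand{\slice}{\mathbin{\downarrow}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\pair}{\mathsf{pair}}
\newcommand{\app}{\mathsf{app}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
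\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Local cartesian closure via contractible contexts]{Locally cartesian closed quasicategories via contractible contexts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kapulkin's theorem that the simplicial localization of a model of Martin-L\"of type theory is locally cartesian closed, by applying Quillen's Theorem~B to the category of contractible contexts.
\end{abstract}

\maketitle

\section*{Introduction}

A model of Martin-L\"of type theory with $\Pi$-, $\Sigma$-, and $\Id$-types has a natural class of weak equivalences, and inverting them produces a quasicategory. Kapulkin \cite{Kap17} proved that this quasicategory is locally cartesian closed. His theorem underlies the precise formulation of the internal language conjectures \cite{KL18} and later work on them, such as \cite{Che25,AP25}.

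We know of two proofs, and both rest on a substantial theory of localizations of fibration categories. The original one uses Szumi{\l}o's quasicategory of frames \cite{Szu14} and its comparison with the simplicial localization \cite{KS17}. It then treats slices, adjoints, and pullback functors by constructing Reedy fibrant diagrams simplex by simplex. The second, due to Cisinski \cite[Sec.~7.6]{Cis19}, first develops a calculus of fractions, finite limits in localizations, and derived functors. It obtains the compatibility of localization with slices \cite[Cor.~7.6.13]{Cis19} from a criterion for a left exact functor to be an equivalence.

The proof given here needs neither theory. In the earlier proofs, $\Pi$-types enter only at the end. We use them from the start. For a context $Y$, let $\Pt(Y)$ be the nerve of the category of maps $K \to Y$ with $K$ contractible. The argument has three steps.
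\begin{enumerate}
\item By Quillen's Theorems A and B, the functor $\Pt$ inverts weak equivalences and preserves fibers of fibrations.
\item By the Yoneda lemma, $\Pt(Y^X)$ is therefore the mapping space from $X$ to $Y$ in the localization. With (1), this shows that localization commutes with slices.
\item The adjunctions $p_! \dashv p^* \dashv p_*$ now descend to the slices of the localization. The first gives pullbacks and the second gives dependent products.
\end{enumerate}
In particular, finite limits need no separate construction, and no diagram is ever fibrantly replaced. Besides Quillen's theorems, we use only basic quasicategory theory, the right properness of fibration categories, and standard facts about identity types, chiefly that a model of type theory is a fibration category \cite{AKL15}.

Several ingredients have precedents. The plan of treating slices and adjoints separately is Kapulkin's, as is the description of $p_*$ by $\Pi$-types. Mapping spaces in the localization of a fibration category are known to be spaces of fractions $X \leftarrow X' \to Y$ (see \cite{Nui16,AC26}), and Kapulkin and Szumi{\l}o apply Theorem~B to such spaces in \cite[Lem.~6.8]{KS19}. The Yoneda argument in step (2) is a case of the derived mapping space lemma of Arakawa, Carranza, and Kapulkin \cite[Thm.~2.2]{ACK25}, which goes back to \cite[Thm.~7.2.8]{Cis19}; we include its short proof. Our contribution is the observation that, in the presence of exponentials, the fractions $X \leftarrow K \times X \to Y$ suffice, much as in the singular functor of \cite{MV99}. One indexing category then serves for all objects of all slices, and everything reduces to the single functor $\Pt$. The price is that we prove the statement about slices only for locally cartesian closed fibration categories, whereas Kapulkin and Cisinski prove it for all fibration categories. Nothing is lost in the main theorem.

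Section~\ref{sec:background} fixes the background and states the theorem. Step (1) is carried out in Section~\ref{sec:points}, step (2) in Section~\ref{sec:slices}, and step (3) in Section~\ref{sec:adjoints}. In Section~\ref{sec:types}, we check that models of type theory satisfy the hypotheses used in these steps.

\section{Preliminaries and the main theorem}\label{sec:background}

We first recall what we need about type theory, then what we need about quasicategories, and finally state the result.

\subsection{Models of type theory}

Our definitions are those of \cite[Sec.~1.1]{Kap17}. In a contextual category $\mC$, each type $A$ in a context $\Gamma$ has a \textbf{basic dependent projection} $\Gamma.A \to \Gamma$, whose sections are the \textbf{terms} of $A$. These projections have chosen pullbacks, and their finite composites are the \textbf{dependent projections}.

\begin{definition}
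A \textbf{categorical model of type theory} is a small contextual category with $\Pi$-, $\Sigma$-, and $\Id$-structure, the $\Pi$-$\eta$ rule, and function extensionality, as specified in \cite[App.~B]{KL21}.
\end{definition}

Two maps $f,g \colon \Gamma \to \Delta$ of a model are \textbf{homotopic} if $\langle f,g\rangle$ lifts to the identity context $\Id_\Delta \to \Delta \times \Delta$. A map is \textbf{bi-invertible} if it has a left and a right inverse up to homotopy. We regard $\mC$ as a category with weak equivalences by means of the bi-invertible maps. Two basic facts about identity types will be used in Section~\ref{sec:types}.
\begin{itemize}
\item[(I1)] Homotopy is a congruence on $\mC$ (see \cite[Sec.~2.2]{KL18}). Thus the bi-invertible maps are those that become isomorphisms in the quotient category, and they are closed under retracts.
\item[(I2)] The projection $\Gamma.A \to \Gamma$ is bi-invertible if and only if the type $A$ is contractible, that is, there are terms $\Gamma \vdash a : A$ and $\Gamma, x : A \vdash h(x) : \Id_A(a,x)$. See \cite[Sec.~3.2]{AKL15}, \cite[Lem.~3.11]{Shu15}, or \cite[Prop.~3.5.3]{Joy17}.
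\end{itemize}

\subsection{Quasicategories and localization}

We identify a category with its nerve and write $\Sp$ for the quasicategory of spaces. Colimits of diagrams of sets are always formed in $\Sp$. A functor \textbf{inverts} a morphism if it takes it to an equivalence.

The simplicial localization of a small category with weak equivalences $\C$ comes with an essentially surjective functor $\gamma \colon \C \to \Hoi\C$, characterized by the following universal property.
\begin{itemize}
\item[(L)] For every quasicategory $\Q$, restriction $\Fun(\Hoi\C,\Q) \to \Fun(\C,\Q)$ is fully faithful, and its essential image consists of the functors that invert weak equivalences.
\end{itemize}
For the construction via Rezk's classification diagram used in \cite{Kap17}, this is \cite[Thm.~3.8]{MG19}; for the hammock localization, see \cite{Hin16}. Since we use nothing else about $\Hoi$, the choice of construction is immaterial.

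We need the following standard facts.
\begin{itemize}
\item[(Q1)] For objects $z \to a$ and $e \to a$ of a slice $\Q \slice a$, the space $\Map_{\Q \slice a}(z,e)$ is the fiber of $\Map_\Q(z,e) \to \Map_\Q(z,a)$ over the structure map of $z$ \cite[Lem.~5.5.5.12]{Lur09}.
\item[(Q2)] For $\varphi \colon a \to b$ in $\Q$, the composition functor $\varphi_! \colon \Q \slice a \to \Q \slice b$ has a right adjoint if and only if all pullbacks along $\varphi$ exist. The right adjoint is then the pullback functor $\varphi^*$. (Indeed, $\varphi_! \slice z$ is equivalent to the quasicategory of cones over $a \to b \leftarrow z$.)
\item[(Q3)] A quasicategory with pullbacks and a terminal object has finite limits \cite[Cor.~4.4.2.4]{Lur09}.
\item[(Q4)] The colimit in $\Sp$ of a presheaf of sets is, naturally, the nerve of its category of elements \cite[Cor.~3.3.4.6]{Lur09}.
\end{itemize}

\begin{theorem}[Quillen {\cite[\S 1]{Qui73}}]\label{thm:quillen}
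Let $u \colon I \to J$ be a functor between small categories.
\begin{itemize}
\item[(A)] If every $u \slice j$ is weakly contractible, then $u$ is a weak homotopy equivalence.
\item[(B)] If every morphism $j \to j'$ induces a weak homotopy equivalence $u \slice j \to u \slice j'$, then for every $j$ the square of nerves
\[
\begin{tikzcd}
u \slice j \ar[r] \ar[d] & I \ar[d,"u"] \\
J \slice j \ar[r] & J
\end{tikzcd}
\]
is a homotopy pullback.
\end{itemize}
\end{theorem}

\subsection{The main theorem}

A quasicategory is \textbf{locally cartesian closed} if it has finite limits and each pullback functor $\varphi^*$ has a right adjoint.

\begin{theorem}[Kapulkin {\cite[Thm.~5.8]{Kap17}}]\label{thm:main}
If $\mC$ is a categorical model of type theory, then $\Hoi\mC$ is locally cartesian closed.
\end{theorem}

We prove the corresponding statement for locally cartesian closed fibration categories as Theorem~\ref{thm:lcc}, and deduce Theorem~\ref{thm:main} at the end of Section~\ref{sec:types}.

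\section{Fibration categories and the space of points}\label{sec:points}

In this section, we recall fibration categories and establish the two properties of the functor $\Pt$ on which the proof rests.

\begin{definition}[Brown {\cite{Bro73}}]
A \textbf{fibration category} is a small category $\C$ with a terminal object $1$ and two subcategories, of \textbf{fibrations} and of \textbf{weak equivalences}, each containing the isomorphisms. Maps in both are called \textbf{acyclic fibrations}. We require that:
\begin{enumerate}
\item weak equivalences satisfy 2-out-of-3;
\item every map $X \to 1$ is a fibration;
\item a fibration can be pulled back along any map, and the result is a fibration, which is acyclic if the original one is;
\item every map is a weak equivalence followed by a fibration.
\end{enumerate}
\end{definition}

Fibration categories are \textbf{right proper}: the pullback of a weak equivalence along a fibration is a weak equivalence \cite[\S 4, Lem.~2]{Bro73}.

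\begin{theorem}[{\cite[Thm.~3.2.5]{AKL15}}; see also {\cite[Thm.~2.13]{KL18}}]\label{thm:akl}
A categorical model of type theory is a fibration category whose weak equivalences are the bi-invertible maps and whose fibrations are the maps isomorphic to dependent projections.
\end{theorem}

For $A \in \C$, let $\C(A)$ be the full subcategory of $\C \slice A$ spanned by the fibrations. It is a fibration category, with both classes of maps inherited from $\C$, and $\C(1) = \C$. We write $\Hom_A$ for sets of maps over $A$. A fibration $p \colon A \to B$ gives an adjunction
\[ p_! \colon \C(A) \rightleftarrows \C(B) : p^* \]
by composition and pullback. The functor $p^*$ preserves fibrations and acyclic fibrations.

\begin{lemma}[Brown]\label{lem:brown}
If a functor $F$ from a fibration category to a quasicategory inverts acyclic fibrations, then it inverts weak equivalences.
\end{lemma}

\begin{proof}
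Given a weak equivalence $w \colon X \to Y$, factor $\langle 1,w \rangle$ as a weak equivalence $s \colon X \to Z$ followed by a fibration $\langle q,r \rangle \colon Z \to X \times Y$. The fibrations $q$ and $r$ are acyclic, since $qs = 1$ and $rs = w$. So $F$ inverts $q$ and $r$, hence $s$, hence $w$.
\end{proof}

\begin{definition}
An object $K \in \C$ is \textbf{contractible} if $K \to 1$ is a weak equivalence. Let $\K \subseteq \C$ be the full subcategory of contractible objects. The \textbf{space of points} of $Y \in \C$ is
\[ \Pt(Y) := \colim_{K \in \K^\op} \Hom(K,Y). \]
By (Q4), it is naturally the nerve of $\K \slice Y$.
\end{definition}

The category $\K$ has the terminal object $1$, and all of its morphisms are weak equivalences.

\begin{proposition}\label{prop:points}\leavevmode
\begin{enumerate}
\item The functor $\Pt \colon \C \to \Sp$ inverts weak equivalences.
\item If $q \colon E \to A$ is a fibration and $a \colon K \to A$ is a map with $K$ contractible, then $\Pt$ preserves the pullback of $q$ along $a$.
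\end{enumerate}
\end{proposition}

\begin{proof}
For a fibration $q \colon E \to A$, let $u \colon \K \slice E \to \K \slice A$ be composition with $q$. For an object $a \colon K \to A$ of $\K \slice A$, the universal property of the pullback gives an isomorphism, natural in $a$,
\[ u \slice a \;\cong\; \K \slice (K \times_A E). \]

If $q$ is acyclic, then $K \times_A E$ is contractible, so this category has a terminal object. Theorem~A shows that $\Pt$ inverts $q$, and (1) follows by Lemma~\ref{lem:brown}.

Now let $q$ be any fibration. A morphism $K \to K'$ of $\K \slice A$ is a weak equivalence, so $K \times_A E \to K' \times_A E$ is one by right properness. By (1), the hypothesis of Theorem~B holds. Since $(\K \slice A) \slice a \cong \K \slice K$, its conclusion is that
\[
\begin{tikzcd}
\Pt(K \times_A E) \ar[r] \ar[d] & \Pt(E) \ar[d] \\
\Pt(K) \ar[r] & \Pt(A)
\end{tikzcd}
\]
is a pullback in $\Sp$.
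\end{proof}

The following is equivalent to \cite[Def.~5.1]{Kap17}, since right adjoints preserve limits, except that we ask only for 2-out-of-3 in place of 2-out-of-6.

\begin{definition}\label{def:lcc}
A fibration category $\C$ is \textbf{locally cartesian closed} if, for every fibration $p \colon A \to B$, the functor $p^*$ has a right adjoint $p_* \colon \C(A) \to \C(B)$ that preserves fibrations and acyclic fibrations.
\end{definition}

Such a category has exponentials, namely $Y^X = t_*t^*Y$ for $t \colon X \to 1$, and the functor $(-)^X$ preserves fibrations and acyclic fibrations.

\section{Slices of the localization}\label{sec:slices}

Let $\C$ be a locally cartesian closed fibration category. Write $\gamma \colon \C \to \LL$ and $\gamma_A \colon \C(A) \to \LL_A$ for the localizations of $\C$ and $\C(A)$. The functor $\C(A) \to \LL \slice \gamma A$ induced by $\gamma$ inverts weak equivalences, so by (L) it extends to a functor
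\[ \Phi_A \colon \LL_A \to \LL \slice \gamma A. \]

\begin{theorem}\label{thm:slices}
For every $A \in \C$, the functor $\Phi_A$ is an equivalence.
\end{theorem}

We first compute the mapping spaces of $\LL_A$. For $X \in \C(A)$ and $K \in \K$, regard $K \times X$ as an object of $\C(A)$ through the acyclic fibration $K \times X \to X$. By 2-out-of-3, the diagram $K \mapsto K \times X$ consists of weak equivalences. As $\K$ is weakly contractible, we obtain the following.
\begin{itemize}
\item[($*$)] If $G \colon \C(A)^\op \to \Sp$ inverts weak equivalences, then each term of $\colim_{K} G(K \times X)$, and in particular $G(X)$, maps to this colimit by an equivalence.
\end{itemize}

For $X, E \in \C(A)$, define $[X,E]$ by the pullback
\begin{equation}\label{eq:internal}
\begin{tikzcd}
{[X,E]} \ar[r] \ar[d] & E^X \ar[d] \\
1 \ar[r] & A^X
\end{tikzcd}
\end{equation}
where the bottom map is the transpose of $X \to A$ and the right map is a fibration. Then $\Hom(K,[X,E]) \cong \Hom_A(K \times X,E)$, naturally in $K$ and $E$.

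\begin{lemma}\label{lem:maps}
For $X, E \in \C(A)$, the map
\[ c \colon \colim_{K \in \K^\op} \Hom_A(K \times X,E) \longrightarrow \colim_{K \in \K^\op} \Map_{\LL_A}(\gamma_A(K \times X),\gamma_A E) \]
induced by $\gamma_A$ is an equivalence. Hence $\Map_{\LL_A}(\gamma_A X,\gamma_A E) \simeq \Pt [X,E]$.
\end{lemma}

\begin{proof}
Fix $X$ and regard $c$ as a natural transformation $F \to F'$ of functors $\C(A) \to \Sp$ in the variable $E$. Clearly $F'$ inverts weak equivalences. We claim that $F = \Pt[X,-]$ does too. For an acyclic fibration $E' \to E$, the map $[X,E'] \to [X,E]$ is a pullback of the acyclic fibration $(E')^X \to E^X$. So the claim follows from Proposition~\ref{prop:points}(1) and Lemma~\ref{lem:brown}.

Let $H \colon \C(A) \to \Sp$ be any functor that inverts weak equivalences, and let $Z \in \C(A)$. The restriction map
\[ \Nat\big(\Map_{\LL_A}(\gamma_A Z,\gamma_A -),H\big) \longrightarrow \Nat\big(\Hom_A(Z,-),H\big) \]
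is an equivalence, because evaluation at the identity of $Z$ identifies both sides with $H(Z)$. This is the Yoneda lemma on the right, and (L) together with the Yoneda lemma for $\LL_A$ on the left. Putting $Z = K \times X$ and taking the limit over $K$, we see that $c^* \colon \Nat(F',H) \to \Nat(F,H)$ is an equivalence.

Thus $c$ is an equivalence, by the Yoneda lemma in the quasicategory of functors that invert weak equivalences, which contains $F$ and $F'$. The last assertion follows by ($*$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slices}]
\emph{Full faithfulness.} Fix $X, E \in \C(A)$. For $Z \in \C(A)$, the functor $\gamma$ induces a map, natural in $Z$, from the left square below to the right one:
\[
\begin{tikzcd}[column sep=small]
\Hom_A(Z,E) \ar[r] \ar[d] & \Hom(Z,E) \ar[d] \\
\Hom_A(Z,A) \ar[r] & \Hom(Z,A)
\end{tikzcd}
\quad
\begin{tikzcd}[column sep=small]
\Map_{\LL \slice \gamma A}(\gamma Z,\gamma E) \ar[r] \ar[d] & \Map_{\LL}(\gamma Z,\gamma E) \ar[d] \\
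\Map_{\LL \slice \gamma A}(\gamma Z,\gamma A) \ar[r] & \Map_{\LL}(\gamma Z,\gamma A).
\end{tikzcd}
\]
Put $Z = K \times X$ and take the colimit over $K \in \K^\op$. The left square becomes the image of \eqref{eq:internal} under $\Pt$, which is a pullback by Proposition~\ref{prop:points}(2). By ($*$), the right square becomes its own instance at $Z = X$, which is a pullback by (Q1).

The resulting map of pullback squares is an equivalence at the two right corners, by Lemma~\ref{lem:maps} for $\C(1) = \C$. It is an equivalence at the lower left corners, since both are contractible. It is therefore an equivalence at the upper left corners. There it factors as
\[ \Pt[X,E] \xrightarrow{\;c\;} \Map_{\LL_A}(\gamma_A X,\gamma_A E) \xrightarrow{\;\Phi_A\;} \Map_{\LL \slice \gamma A}(\gamma X,\gamma E), \]
where we have used ($*$) again. The first map is an equivalence by Lemma~\ref{lem:maps}, so the second is one as well.

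\emph{Essential surjectivity.} Up to equivalence, an object of $\LL \slice \gamma A$ is a morphism $\varphi \colon \gamma Y \to \gamma A$ with $Y \in \C$. By Lemma~\ref{lem:maps} for $\C(1)$ and ($*$), there are $K \in \K$ and $f \colon K \times Y \to A$ with $\gamma f \simeq \varphi \circ \gamma \pi$, where $\pi \colon K \times Y \to Y$ is the projection. Factor $f$ as a weak equivalence $w$ followed by a fibration $q$. Since $\gamma \pi$ and $\gamma w$ are equivalences, $\varphi$ is equivalent in $\LL \slice \gamma A$ to $\gamma q$, which is in the essential image of $\Phi_A$.
\end{proof}

\section{Adjoints between localizations}\label{sec:adjoints}

This section completes the homotopical part of the argument.

\begin{theorem}\label{thm:lcc}
The localization $\LL$ of a locally cartesian closed fibration category $\C$ is a locally cartesian closed quasicategory.
\end{theorem}

We need one well-known consequence of (L) (cf.\ \cite[Sec.~7.1]{Cis19}).

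\begin{lemma}\label{lem:adjoints}
Let $u \colon \D \rightleftarrows \D' : v$ be an adjunction between categories with weak equivalences, with localization functors $\delta$ and $\delta'$. If $\delta' u$ and $\delta v$ invert weak equivalences, then the induced functors $\bar u \colon \Hoi\D \rightleftarrows \Hoi\D' : \bar v$ are adjoint.
\end{lemma}

\begin{proof}
We work in the homotopy $2$-category of quasicategories, where we have isomorphisms $\bar u \delta \cong \delta' u$ and $\bar v \delta' \cong \delta v$. By (L), whiskering with $\delta$ or $\delta'$ is bijective on $2$-cells. Hence the unit $\eta$ and counit $\varepsilon$ of $u \dashv v$ determine unique $2$-cells $\bar\eta \colon 1 \to \bar v \bar u$ and $\bar\varepsilon \colon \bar u \bar v \to 1$ such that $\bar\eta\delta$ and $\bar\varepsilon\delta'$ correspond to $\delta\eta$ and $\delta'\varepsilon$ under these isomorphisms. Then $(\bar\varepsilon \bar u \circ \bar u \bar\eta)\delta$ corresponds to $\delta'(\varepsilon u \circ u\eta)$, which is an identity. So $\bar\varepsilon \bar u \circ \bar u \bar\eta$ is an identity. The other triangle identity is symmetric.
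\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lcc}]
By Lemma~\ref{lem:maps}, $\Map_\LL(\gamma X,\gamma 1) \simeq \Pt(1)$ is contractible for all $X$, so $\gamma 1$ is terminal. By (Q2) and (Q3), it remains to show that for every morphism $\varphi$ of $\LL$, the functor $\varphi_!$ has a right adjoint that itself has a right adjoint. This property depends only on the equivalence class of the arrow $\varphi$. Since $\gamma$ and the functors $\Phi_B$ are essentially surjective, we may assume that $\varphi = \gamma p$ for a fibration $p \colon A \to B$.

The functor $p_!$ preserves weak equivalences, and $p^*$ and $p_*$ preserve acyclic fibrations. By Lemmas~\ref{lem:brown} and~\ref{lem:adjoints}, the adjunctions $p_! \dashv p^* \dashv p_*$ induce adjunctions $\overline{p_!} \dashv \overline{p^*} \dashv \overline{p_*}$ between $\LL_A$ and $\LL_B$. Consider the square
\[
\begin{tikzcd}
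\LL_A \ar[r,"\overline{p_!}"] \ar[d,"\Phi_A"'] & \LL_B \ar[d,"\Phi_B"] \\
\LL \slice \gamma A \ar[r,"(\gamma p)_!"] & \LL \slice \gamma B.
\end{tikzcd}
\]
It commutes up to equivalence after restriction to $\C(A)$, by functoriality of $\gamma$, and hence commutes up to equivalence by (L). Its vertical maps are equivalences by Theorem~\ref{thm:slices}. So $(\gamma p)_!$ has the two successive right adjoints that $\overline{p_!}$ has.
\end{proof}

\section{Application to models of type theory}\label{sec:types}

Let $\mC$ be a categorical model of type theory, with the fibration category structure of Theorem~\ref{thm:akl}. What remains is the following statement, which is \cite[Prop.~5.4]{Kap17}. We prove it directly from the rules.

\begin{proposition}\label{prop:model}
The fibration category $\mC$ is locally cartesian closed.
\end{proposition}

Call a fibration with codomain $\Gamma$ \textbf{basic} if it is isomorphic over $\Gamma$ to some $\Gamma.A \to \Gamma$. Basic fibrations are stable under pullback, and every fibration is an isomorphism or a finite composite of basic ones. Given fibrations $p \colon \Delta \to \Gamma$ and $E \to \Delta$, we write $p_*E$ for an object over $\Gamma$, if there is one, with a bijection
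\[ \Hom_\Gamma(Z,p_*E) \cong \Hom_\Delta(p^*Z,E) \]
natural in \emph{all} objects $Z$ over $\Gamma$. The first of our two lemmas constructs these objects, and the second deals with acyclicity.

\begin{lemma}\label{lem:pi}
Let $p \colon \Delta \to \Gamma$ be a basic fibration and $E \to \Delta$ a fibration.
\begin{enumerate}
\item The object $p_*E$ exists, and $p_*E \to \Gamma$ is a fibration. If $\Delta = \Gamma.A$ and $E = \Gamma.A.B$, then $p_*E = \Gamma.\Pi(A,B)$.
\item Let $p' \colon p^*p_*E \to p_*E$ be the pullback of $p$, and let $\varepsilon \colon p^*p_*E \to E$ be the counit. For every fibration $E' \to E$, we have $p_*E' \cong p'_*(\varepsilon^*E')$ over $p_*E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\Delta = \Gamma.A$ and $E = \Gamma.A.B$, and let $f \colon Z \to \Gamma$. Maps $Z \to \Gamma.\Pi(A,B)$ over $\Gamma$ are terms of $f^*\Pi(A,B) = \Pi(f^*A,f^*B)$. By the $\beta$- and $\eta$-rules, $\lambda$-abstraction is a bijection onto these from the terms of $f^*B$ in context $Z.f^*A$, that is, from the maps $p^*Z \to E$ over $\Delta$. It is natural in $Z$ because $\lambda$ is stable under substitution.

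Next, in the situation of (2), suppose that $p_*E$ and $p'_*(\varepsilon^*E')$ exist. A map $Z \to p'_*(\varepsilon^*E')$ over $\Gamma$ consists of a map $g \colon Z \to p_*E$ over $\Gamma$ and a lift to $E'$ of its transpose $\varepsilon \circ p^*g \colon p^*Z \to E$. Such a pair is the same as a map $p^*Z \to E'$ over $\Delta$. Hence $p_*E'$ exists and is given by the formula in (2).

If $E' \to E$ is basic, then $p'_*(\varepsilon^*E')$ exists and is basic over $p_*E$ by the first paragraph. Starting from $p_*\Delta = \Gamma$, we therefore obtain (1) by induction on the number of basic factors of $E \to \Delta$. Now (2) follows from the second paragraph and (1), applied to $p$ and $p'$.
\end{proof}

\begin{lemma}\label{lem:acyclic}
If $p \colon \Delta \to \Gamma$ is a basic fibration and $F \to \Delta$ is an acyclic fibration, then $p_*F \to \Gamma$ is acyclic.
\end{lemma}

\begin{proof}
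We may assume that $\Delta = \Gamma.A$ and $F = \Delta.B_1.\cdots.B_n$. The case $n = 0$ is trivial.

Let $n = 1$ and $B = B_1$. By (I2), there are terms $b(x) : B$ and $h(x,y) : \Id_B(b(x),y)$ for $x : A$ and $y : B$. For $f : \Pi(A,B)$, function extensionality applied to $h(x,\app(f,x))$ gives a term of $\Id(\lambda x.\,b(x),f)$. Thus $\Pi(A,B)$ is contractible, and (I2) gives the claim.

For $n > 1$, consider a pairing map $\pair \colon \Theta.B.B' \to \Theta.\Sigma(B,B')$. By $\Sigma$-elimination and its computation rule, it has the left lifting property with respect to basic fibrations, and hence with respect to all fibrations. Lifting against $\Theta.B.B' \to \Theta$ gives a retraction $r$ of $\pair$ over $\Theta$. The maps $\pair \circ r$ and $1$ agree after composition with $\pair$, so lifting against the identity context of $\Theta.\Sigma(B,B')$ gives a homotopy between them. Thus $\pair$ is bi-invertible.

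Pairing the last two types $n-1$ times, we obtain a weak equivalence $F \to \Delta.B$ over $\Delta$ that has a retraction over $\Delta$. By 2-out-of-3, $\Delta.B \to \Delta$ is acyclic, and so $p_*(\Delta.B) \to \Gamma$ is acyclic by the case $n = 1$. Its retract $p_*F \to \Gamma$ is then acyclic by (I1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Since right adjoints compose, it suffices to verify Definition~\ref{def:lcc} for a basic fibration $p$. By Lemma~\ref{lem:pi}(1), $p^*$ has a right adjoint $p_*$. For a fibration $E' \to E$, Lemma~\ref{lem:pi}(2) identifies $p_*E' \to p_*E$ with $p'_*(\varepsilon^*E') \to p_*E$, which is a fibration by Lemma~\ref{lem:pi}(1). If $E' \to E$ is acyclic, then so is its pullback along $\varepsilon$, and Lemma~\ref{lem:acyclic} applied to $p'$ shows that $p_*E' \to p_*E$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
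By Theorem~\ref{thm:akl} and Proposition~\ref{prop:model}, $\mC$ is a locally cartesian closed fibration category whose weak equivalences are the bi-invertible maps. By Theorem~\ref{thm:lcc}, $\Hoi\mC$ is locally cartesian closed.
\end{proof}

\begin{thebibliography}{ACK25}

\bibitem[AP25]{AP25}
D.~Apol and M.~Petrowitsch, \emph{Elementary $\infty$-toposes from type theory}, arXiv:2512.18891, 2025.

\bibitem[ACK25]{ACK25}
K.~Arakawa, D.~Carranza, and K.~Kapulkin, \emph{Derived mapping spaces of $\infty$-categories}, arXiv:2509.10288, 2025.

\bibitem[AC26]{AC26}
K.~Arakawa and B.~Cnossen, \emph{Hammock localization via Segal animae}, arXiv:2608.19870, 2026.

\bibitem[AKL15]{AKL15}
J.~Avigad, K.~Kapulkin, and P.~LeF.~Lumsdaine, \emph{Homotopy limits in type theory}, Math. Structures Comput. Sci. \textbf{25} (2015), 1040--1070. Numbering as in arXiv:1304.0680.

\bibitem[Bro73]{Bro73}
K.~S.~Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

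\bibitem[Che25]{Che25}
E.~M.~Cherradi, \emph{Internal languages of locally cartesian closed $(\infty,1)$-categories}, arXiv:2509.03371, 2025.

\bibitem[Cis19]{Cis19}
D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge Studies in Advanced Mathematics 180, Cambridge University Press, 2019.

\bibitem[Hin16]{Hin16}
V.~Hinich, \emph{Dwyer--Kan localization revisited}, Homology Homotopy Appl. \textbf{18} (2016), 27--48.

\bibitem[Joy17]{Joy17}
A.~Joyal, \emph{Notes on clans and tribes}, arXiv:1710.10238, 2017.

\bibitem[Kap17]{Kap17}
K.~Kapulkin, \emph{Locally cartesian closed quasicategories from type theory}, J. Topol. \textbf{10} (2017), 1029--1049. Numbering as in arXiv:1507.02648.

\bibitem[KL18]{KL18}
K.~Kapulkin and P.~LeF.~Lumsdaine, \emph{The homotopy theory of type theories}, Adv. Math. \textbf{337} (2018), 1--38.

\bibitem[KL21]{KL21}
K.~Kapulkin and P.~LeF.~Lumsdaine, \emph{The simplicial model of univalent foundations (after Voevodsky)}, J. Eur. Math. Soc. \textbf{23} (2021), 2071--2126.

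\bibitem[KS17]{KS17}
K.~Kapulkin and K.~Szumi{\l}o, \emph{Quasicategories of frames of cofibration categories}, Appl. Categ. Structures \textbf{25} (2017), 323--347.

\bibitem[KS19]{KS19}
K.~Kapulkin and K.~Szumi{\l}o, \emph{Internal languages of finitely complete $(\infty,1)$-categories}, Selecta Math. \textbf{25} (2019). Numbering as in arXiv:1709.09519.

\bibitem[Lur09]{Lur09}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[MG19]{MG19}
A.~Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom. Topol. \textbf{19} (2019), 3217--3260.

\bibitem[MV99]{MV99}
F.~Morel and V.~Voevodsky, \emph{$\mathbf{A}^1$-homotopy theory of schemes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{90} (1999), 45--143.

\bibitem[Nui16]{Nui16}
J.~Nuiten, \emph{Localizing $\infty$-categories with hypercovers}, arXiv:1612.03800, 2016.

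\bibitem[Qui73]{Qui73}
D.~Quillen, \emph{Higher algebraic $K$-theory: I}, Lecture Notes in Mathematics 341, Springer, 1973, 85--147.

\bibitem[Shu15]{Shu15}
M.~Shulman, \emph{Univalence for inverse diagrams and homotopy canonicity}, Math. Structures Comput. Sci. \textbf{25} (2015), 1203--1277.

\bibitem[Szu14]{Szu14}
K.~Szumi{\l}o, \emph{Two models for the homotopy theory of cocomplete homotopy theories}, Ph.D. thesis, Universit\"at Bonn, 2014.

\end{thebibliography}

\end{document}
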